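\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spacetime State Realism:\\ Separability Regained}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Must a realist about the quantum states of spacetime regions give up separability? Wallace and Timpson, who proposed \emph{spacetime state realism}, thought so, and later attempts to restore separability have enlarged the ontology. I show that in quantum field theory, for a very large class of states, no enlargement is needed. If a state has the Reeh--Schlieder property, the state of every connected region is fixed, against all rival states, by the states of arbitrarily small regions covering it. Separability in this sense therefore holds generically. It also holds whenever the probability of an energy above $E$ is $O(e^{-g(E)})$, with $g$ non-decreasing and $\int^\infty g(E)E^{-2}\,dE=\infty$; and this threshold is sharp. I then answer Wallace and Timpson's question of how common narratability failure is. In a massive field theory, the history of a generic state on a single foliation fixes the whole spacetime state, whatever causal dynamics produced it.
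\end{abstract}

\section{Introduction}

Suppose that the world consists, at bottom, of spacetime regions and their quantum states. Two questions arise about how much is needed to describe it. If we are given the states of all the very small regions, is anything left to be said about the large ones? And if we are given the state of the world at each moment of one frame, is anything left to be said about other frames? The first question concerns \emph{separability}, the second \emph{narratability}.

The ontology just supposed is the \emph{spacetime state realism} of Wallace and Timpson (2010). They argue that it is better suited to field theory than wave-function realism is, and they accept that it is neither separable nor narratable. They end by asking whether the locality of classical physics might after all be recovered in some theory empirically equivalent to quantum mechanics. They also leave open how far narratability failure is generic.

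I shall argue for a stronger position than theirs. The usual evidence for both failures comes from examples involving a few spins, whereas the ontology was designed for quantum fields; and for fields the examples turn out to be unrepresentative. Generic states of a field theory, and all states whose energy distribution falls off fast enough, supervene on the states of arbitrarily small regions. The advantages of spacetime state realism can then be had together with Humean supervenience, with no change to the theory or to the ontology.

Section~\ref{prol} fixes the framework, and Section~\ref{routes} reviews what has been achieved so far. Section~\ref{sep} proves the basic result and Section~\ref{which} establishes its range. I turn to narratability in Section~\ref{narr} and, briefly, to collapse in Section~\ref{collapse}. Section~\ref{app} explains why the world nonetheless looks non-separable. Except in Section~\ref{collapse} the dynamics is unitary.

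\section{Prolegomena}\label{prol}

Swanson (2020) has shown that spacetime state realism should be formulated with algebraic states, since the local algebras of field theory contain no density operators. I follow him. A \emph{region} is a non-empty open subset of a connected spacetime $M$. Each region $O$ has a von Neumann algebra $\A(O)$, acting on a Hilbert space $\Hs$ with a countable basis. The state of the world is a normal state $\omega$ on $\A(M)$, that is, one given by a density operator on $\Hs$. The state of $O$ is the restriction $\omega_O$ of $\omega$ to $\A(O)$.

I shall draw on five standard assumptions (see Haag 1996), saying in each case which are needed.
\begin{description}
\item[A1.] If $U\subseteq O$ then $\A(U)\subseteq\A(O)$.
\item[A2.] If a connected region $O$ is the union of regions $U_i$, then the $\A(U_i)$ generate $\A(O)$.\footnote{In a gauge theory a ring-shaped region can carry loop observables that are not generated by its small parts. In that case my results concern the algebra which the small parts do generate.}
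\item[A3.] Each $\A(O)$ is properly infinite: it contains isometries $s_1,s_2,\dots$ with orthogonal ranges and $\sum_n s_ns_n^*=1$. (Every type III algebra does.)
\item[A4.] The algebras of spacelike separated regions commute.
\item[A5.] $M$ is Minkowski spacetime. Translations act by a continuous unitary representation, inducing maps $\alpha_y$ with $\alpha_y\A(O)=\A(O+y)$, and the energy-momentum $P$ has its spectrum in the closed forward cone. We write $H=P^0$.
\end{description}

What should separability mean here? Points have no non-trivial algebras, so their place must be taken by arbitrarily small neighbourhoods. By a \emph{cover} of $O$ I mean a family of regions whose union is $O$.

\begin{quote}
A state $\omega$ is \emph{separable} if, for every connected region $O$ and every cover $\{U_i\}$ of $O$, the only normal state on $\A(O)$ whose restrictions are the $\omega_{U_i}$ is $\omega_O$.\footnote{This is the philosophers' use of the word (Healey 1991); it does not mean `unentangled'. The formulation by open covers is Myrvold's (2011). Equivalently, $\omega_O$ is fixed by its germs at the points of $O$, in the sense of Haag and Ojima (1996).}
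\end{quote}

Three comments are in order. First, the definition is demanding. The rival states need not resemble $\omega$ in any further respect. Moreover $O$ may be a thin tube around a spacelike curve, so we cannot wait for the dynamics to bring distant systems together and reveal their correlations.

Second, A2 does not beg the question. The observables of two spins generate those of the pair, and yet their states do not fix its state.

Third, the restriction to connected regions is essential. If $A$ and $B$ are well separated and correlated, then given the usual split property the product of their states is a rival to their joint state. Wallace and Timpson are right about that. But spacetime is connected. If $\omega$ is separable, the state of $A\cup B$ is fixed by the local states in $A$, in $B$ and between them, and so there are no facts about the world beyond the local ones. This is the thesis of Humean supervenience, with neighbourhoods for points. Lewis (1986) asserted it only of worlds like ours, so it is appropriate to ask \emph{which} states are separable.

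\section{Existing routes to separability}\label{routes}

The prevailing view is that no assignment of ordinary quantum states to regions can be separable. Myrvold (2011) treats this as the difference between quantum theory and classical gauge theory, which is separable at least on simply connected regions. Field theory is generally thought to make matters worse, because entanglement is endemic there (Clifton and Halvorson 2001). There are three partial remedies.

The first is to enrich the local states. This is the route of Deutsch and Hayden (2000), developed by Raymond-Robichaud (2021) and B\'edard (2021) and recently reviewed by Kuypers (2026). It works for all states and for disjoint subsystems. Its cost is that many distinct assignments of the enriched states correspond to the same quantum state, and no observation can distinguish them (Wallace and Timpson 2007).

The second is to use very large parts. For $N$ systems of a fixed finite dimension, a generic pure state is determined by the reduced states of sufficiently large subsets. Linden and Wootters (2002) showed that the subsets must contain a fixed fraction of all the systems, and Jones and Linden (2005) that $\lceil N/2\rceil+1$ systems suffice. This is the closest precedent for what follows, and I borrow its idea of comparing purifications on overlaps. But supervenience on halves of the universe is not locality.

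The third is to restrict the competition. By a familiar analyticity argument, two states of bounded energy that agree on one region agree everywhere. This tells us nothing about other rivals, and those include states obtained by perfectly ordinary local operations.

What we want is determination by small parts, against all rivals, with nothing added.

\section{Separable spacetime states}\label{sep}

Let $(\mathcal G,\pi,\Psi)$ be the Gelfand--Naimark--Segal (GNS) representation of $\omega$. The state has the \emph{Reeh--Schlieder property} if $\pi(\A(U))\Psi$ is dense in $\mathcal G$ for every region $U$. Equivalently,
\begin{equation}\label{rs}
d_{x,U}(\omega):=\inf_{a\in\A(U)}\omega\big((x-a)^*(x-a)\big)=0
\end{equation}
for all $x\in\A(M)$ and all $U$. Reeh and Schlieder (1961) proved this of the vacuum. It is usually regarded as the extreme of quantum holism. In fact it implies separability.

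I state the result so that the rival world need not even be assumed to share our global algebra. It need only contain copies of our small regions, overlapping as ours do.

\begin{theorem}\label{main}
Assume A1 and A2, and let $\omega$ have the Reeh--Schlieder property. Let $\{U_i\}$ be a cover of a connected region $O$. Let $\sigma$ be any state on a unital $C^*$-algebra $\mathcal B$, and let $\phi_i:\A(U_i)\to\mathcal B$ be unital $*$-homomorphisms such that
\begin{enumerate}
\item[(a)] $\sigma\circ\phi_i=\omega_{U_i}$ for each $i$;
\item[(b)] $\phi_i=\phi_j$ on $\A(U_i\cap U_j)$ whenever $U_i$ meets $U_j$.
\end{enumerate}
Then for every finite sequence of operators $a_k\in\A(U_{i_k})$,
\begin{equation}\label{products}
\sigma\big(\phi_{i_1}(a_1)\cdots\phi_{i_n}(a_n)\big)=\omega(a_1\cdots a_n).
\end{equation}
In particular, $\omega$ is separable.
\end{theorem}

\begin{proof}
Let $(\mathcal G',\pi',\Psi')$ be the GNS representation of $\sigma$. For each $i$ put
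\[
V_i\,\pi(a)\Psi=\pi'(\phi_i(a))\Psi',\qquad a\in\A(U_i).
\]
By (a), the vectors $\pi(a)\Psi$ and $\pi'(\phi_i(a))\Psi'$ both have squared norm $\omega(a^*a)$. So $V_i$ is well defined and isometric, and by the Reeh--Schlieder property it extends to all of $\mathcal G$. We have $V_i\Psi=\Psi'$ and
\begin{equation}\label{inter}
V_i\,\pi(a)=\pi'(\phi_i(a))\,V_i,\qquad a\in\A(U_i),
\end{equation}
since the two sides agree on the dense set $\pi(\A(U_i))\Psi$.

Suppose $U_i$ meets $U_j$. By (b), $V_i$ and $V_j$ agree on $\pi(\A(U_i\cap U_j))\Psi$. This set is dense too, however small the overlap, so $V_i=V_j$. Since $O$ is connected, any two members of the cover are linked by a finite chain of overlapping members. All the $V_i$ are therefore one isometry $V$. Applying (\ref{inter}) repeatedly gives
\[
\pi'\big(\phi_{i_1}(a_1)\cdots\phi_{i_n}(a_n)\big)\Psi'=V\pi(a_1\cdots a_n)\Psi,
\]
and the inner product with $\Psi'=V\Psi$ gives (\ref{products}).

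Finally, take $\mathcal B=\A(O)$, with the $\phi_i$ the inclusions and $\sigma$ normal. By A2 the products $a_1\cdots a_n$ span an ultraweakly dense subalgebra of $\A(O)$. Hence $\sigma=\omega_O$.
\end{proof}

The mechanism can be put informally. In such a state, the effect of an operator on $\Psi$ can be imitated as closely as we like by an operator located a little way off. That the imitation is good is a fact about a small region containing both, so any rival must respect it. Step by step, a distant operator can thus be traded for a nearby one, and a long-range correlation for a local expectation value. It is the abundance of entanglement that leaves no room for independent global facts.\footnote{Sanders (2008, chapter 5) uses successive approximation along a cover for a different purpose, namely to pass from a local to a global Reeh--Schlieder property for one given state.}

Two features deserve notice. The relations between distant algebras have not been presupposed: the proof shows that the rival's local algebras, on the subspace they generate from $\Psi'$, are jointly unitarily equivalent to ours. Nor does any single small region secretly fix the whole, since a unitary operation spacelike to $U$ leaves $\omega_U$ as it was. It is the local states taken together that do the work.

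\section{Which states are separable?}\label{which}

Call a set of states \emph{generic} if it contains a countable intersection of dense open sets. I use the norm topology for unit vectors and the trace norm for density operators.

\begin{theorem}\label{generic}
Assume A1--A3. A generic unit vector, and a generic density operator, defines a separable state.
\end{theorem}

\begin{proof}
We show that the Reeh--Schlieder property is generic; for vectors this goes back to Dixmier and Mar\'echal (1971). It suffices to check (\ref{rs}) for $U$ in a countable base and $x$ in a countable strongly dense subset of the unit ball of $\A(M)$. Each $d_{x,U}$ is an infimum of continuous functions of the state, so the sets $\{d_{x,U}<1/m\}$ are open.

To see that they are dense, represent a given state by a unit vector $\Psi$, in $\Hs$ in the first case and in $\Hs\otimes\ell^2$ in the second. Let $(e_k)$ be an orthonormal basis of that space, take $s_n\in\A(U)$ as in A3, and put
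\[
\Psi'=\sum_{n\le N}s_ns_n^*\Psi+\delta\sum_{k\ge1}2^{-k}s_{N+k}e_k .
\]
For large $N$ and small $\delta>0$ this is close to $\Psi$. Since $s_{N+k}^*\Psi'=\delta2^{-k}e_k$, the set $\A(U)\Psi'$ is dense. So $d_{x,U}$ vanishes on the state defined by $\Psi'/\|\Psi'\|$. Now apply Theorem~\ref{main}.
\end{proof}

No symmetry was assumed, so the theorem covers curved spacetimes and external fields. Nor is a continuum essential. Place an infinite-dimensional system, such as an oscillator, at each vertex of a finite connected graph. The argument just given shows that a generic state satisfies (\ref{rs}) for each single vertex, and the proof of Theorem~\ref{main} applies with the edges as the $U_i$. So \emph{a generic state of $N$ oscillators, pure or mixed, is determined among all states by its nearest-neighbour two-body reduced states}. Two systems take the place of the $\lceil N/2\rceil+1$ of the finite-dimensional theory.

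The familiar counterexamples do have field-theoretic versions. In Minkowski spacetime let $S$ be the slab $|t|<1$, covered by
\[
S_-=S\cap\{x^1<1\},\qquad S_+=S\cap\{x^1>-1\}.
\]
Let $A$ and $B$ be the double cones of radius $1$ centred at $(0,-4,0,0)$ and $(0,4,0,0)$. Then $A$ is spacelike to $S_+$ and $B$ to $S_-$. Given $v_0,v_1\in\A(A)$ and $w_0,w_1\in\A(B)$ with $v_0^*v_1=w_0^*w_1=0$, and $\lambda>0$, put
\begin{equation}\label{pair}
\chi_\pm=v_0w_0\Psi\pm\lambda\,v_1w_1\Psi .
\end{equation}
By A4 any $x\in\A(S_+)$ commutes with $v_0^*$, so $\ip{v_0w_0\Psi}{x\,v_1w_1\Psi}=0$. The same holds for $x\in\A(S_-)$, using $w_0^*$. Thus $\chi_+$ and $\chi_-$ have the same norm and give the same states to $S_+$ and to $S_-$.

\begin{proposition}\label{dense}
In Minkowski spacetime, under A1, A3 and A4, the non-separable states are dense.
\end{proposition}

\begin{proof}
From A3 we obtain isometries with orthogonal ranges,
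\begin{equation}\label{iso}
v_0=\sum_{n\le N}s_ns_n^*+\sum_{n>N}s_{n+1}s_n^*,\qquad v_1=s_{N+1},
\end{equation}
and $v_0\to1$ strongly as $N\to\infty$. Choose $w_0,w_1$ likewise, and let the unit vector $\Psi$ represent any given state. For large $N$ and small $\lambda$, $\chi_+$ is close to $\Psi$. The operator $y=v_0w_0w_1^*v_1^*\in\A(S)$ has $\ip{\chi_\pm}{y\chi_\pm}=\pm\lambda$, so $\chi_+$ and $\chi_-$ give different states to $S$.
\end{proof}

One might suspect, then, that the physically reasonable states lie among the exceptions. Topology cannot settle that. But the exceptions need a heavy tail of high energies, and we can say exactly how heavy. Given a non-decreasing $g:[0,\infty)\to[0,\infty)$, say that $\omega$ \emph{obeys $g$} if for some constant $C$
\[
\mathrm{Prob}_\omega(H>E)\le Ce^{-g(E)}\quad\text{for all }E\geq 0 .
\]

\begin{theorem}\label{energy}
Let $I(g)=\int_1^\infty g(E)E^{-2}\,dE$.
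\begin{enumerate}
\item[(i)] If $I(g)=\infty$, then in any theory satisfying A1, A2 and A5 every state that obeys $g$ has the Reeh--Schlieder property and is separable.
\item[(ii)] If $I(g)<\infty$, then the free massive Dirac field has a pure state that obeys $g$ and is not separable.
\end{enumerate}
\end{theorem}

So bounded energy guarantees separability, as does a tail like $e^{-\beta E}$, or even $e^{-E/\log E}$. A tail like $e^{-E/\log^2E}$ does not.

The Reeh--Schlieder property is well known for exponential tails (Borchers 1965). To reach the threshold I adapt the usual proof, using two classical results in place of analyticity (Koosis 1988, chapters VII and IV respectively).
\begin{description}
\item[Levinson--Beurling.] Let $\mu$ be a finite complex measure on $\mathbb R$ with
\[\int_1^\infty E^{-2}\log|\mu|\big((E,\infty)\big)\,dE=-\infty .\]
If its Fourier transform vanishes on an interval, then $\mu=0$.
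\item[Paley--Wiener--Ingham.] If $g$ is non-decreasing and $I(g)<\infty$, there are non-zero continuous functions $k$, supported in arbitrarily small intervals about $0$, with $|\hat k(\nu)|\le Ce^{-g(|\nu|)}$.
\end{description}
Note that whether $I(g)$ converges is unaffected by rescaling $g$ or its argument.

\begin{proof}[Proof of (i)]
Represent $\omega$ by $\Psi\in\Hs\otimes\ell^2$, with all operators acting on the first factor. Fix a future timelike vector $e$ and let $L=e\cdot P$. By A5, $0\le L\le cH$ for some $c$, and $L$ commutes with $H$. So the part of $\Psi$ with $L>E$ has norm $T(E)\le C^{1/2}e^{-g(E/c)/2}$.

We first show that, for any vector $\xi$ and bounded $b$, if
\[
F(t)=\ip{\xi}{e^{-iLt}\,b\,e^{iLt}\Psi}
\]
vanishes on an interval then it vanishes identically. Count $e^{i\nu t}$ as having frequency $\nu$. Let $F_E$ result from replacing $\Psi$ by its part with $L\le E$. Then $e^{-iEt}F_E(t)$ extends to a bounded analytic function in the lower half-plane, so $F_E$ contains no frequencies above $E$. Also $|F-F_E|\le\|\xi\|\|b\|T(E)$.

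Choose a non-zero Schwartz function $h$ with frequencies in $[-1,0]$. Then $hF_E$ contains no frequencies above $E$. By Plancherel's theorem the $L^2$ norm of $\widehat{hF}$ on $(E,\infty)$ is therefore $O(T(E))$. Choose a non-zero smooth $k$ with support so small that $G=k*(hF)$ still vanishes on an interval. By the Cauchy--Schwarz inequality $\hat G$ is integrable and $\int_E^\infty|\hat G|=O(T(E))$. The Levinson--Beurling theorem, applied to $\hat G(\nu)\,d\nu$, gives $G=0$. Since $\hat k$ and $h$ are non-zero entire functions, their zeros are isolated, and so $F=0$.

Now let $U$ be a region and let $\xi$ be orthogonal to $\A(U)\Psi$. Choose a region $U_0$ whose closure is a compact subset of $U$. For $a_1,\dots,a_n\in\A(U_0)$ the function
\[
f(y_1,\dots,y_n)=\ip{\xi}{\alpha_{y_1}(a_1)\,\alpha_{y_1+y_2}(a_2)\cdots\alpha_{y_1+\dots+y_n}(a_n)\Psi}
\]
vanishes near the origin. Replacing $y_j$ by $y_j+te$ translates the $j$th and later factors together. The resulting function of $t$ therefore has the form of $F$, up to the sign of $t$, once the earlier factors are absorbed into $\xi$. Give each $y_j$ coordinates in a basis of future timelike vectors. Starting from a small cube on which $f=0$, we can remove the restriction on one coordinate at a time. Hence $f=0$ everywhere.

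The translates of $U_0$ cover $M$, so by A2 the products occurring in $f$ span a strongly dense subalgebra of $\A(M)$. Thus $\xi$ is orthogonal to $\A(M)\Psi$. This is the Reeh--Schlieder property, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\A(O)$ be generated by the even polynomials in the Dirac field smeared in $O$, acting on the even part of Fock space with vacuum $\Omega$.\footnote{A2 holds. A product $\gamma\gamma'$ of fields in different members of the cover can be written $(\gamma\gamma_1)(\gamma_1\gamma_2)\cdots(\gamma_m\gamma')$, where the $\gamma_l$ are self-adjoint smeared fields of square $1$ located in successive overlaps.} Since $S$ contains a Cauchy surface, $\A(S)$ consists of all bounded operators on that space.

Choose $k\ne0$ of small support with $|\hat k(\nu)|\le Ce^{-g(4|\nu|)}$. Take a non-zero smeared field located near the centre of $A$, and convolve its test function in time with $k$. The result $c_A$ is located in $A$. It is the sum of a creation and an annihilation operator whose one-particle wave-functions have been multiplied by $\hat k$, evaluated at plus or minus the energy. The zeros of $\hat k$ are isolated, so $c_A\neq0$, and we may normalise it so that $c_A^*c_A+c_Ac_A^*=1$. Also $c_A^2=0$. Construct $c_B$ likewise, and in (\ref{pair}) take $\Psi=\Omega$, $\lambda=1$ and the projections
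\[
v_0=c_A^*c_A,\quad v_1=1-v_0,\quad w_0=c_B^*c_B,\quad w_1=1-w_0 .
\]

The two modes anticommute and generate a $4\times4$ matrix algebra, so $v_0w_0$ and $v_1w_1$ are non-zero. Neither annihilates $\Omega$: if it did, it would annihilate the dense set $\A(U)\Omega$ for $U$ spacelike to $A\cup B$. The two terms in (\ref{pair}) are therefore non-zero and orthogonal. So $\chi_+$ and $\chi_-$ are not proportional, and they define different states of $S$ with the same restrictions to $S_\pm$.

Finally, $\chi_+$ is a finite linear combination of antisymmetrised products of at most four of the one-particle wave-functions above. A total energy greater than $E$ requires one factor to have energy greater than $E/4$. The part of $\chi_+$ with $H>E$ thus has norm $O(e^{-g(E)})$, and the normalised state obeys $g$.
\end{proof}

Theorem~\ref{main} also applies to many states outside the scope of Theorem~\ref{energy}. The Reeh--Schlieder property holds for ground and thermal states of free fields on stationary spacetimes (Strohmaier 2000), and for states on analytic spacetimes that satisfy the analytic microlocal spectrum condition (Strohmaier, Verch and Wollenberg 2002).

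\section{Relativity and narratability}\label{narr}

Albert (2015) observed that two dynamics can produce the same sequence of states on one foliation and different sequences on another. Wallace and Timpson suggest that such examples must exploit symmetries of the state, and ask how generic they are. Judes (2010) argues that a class of them, including Albert's, conflicts with cluster decomposition, but leaves the narratability of field theory open. Recent discussion still proceeds by examples (Muci\~no et al.\ 2026).

For special states the failure can be worse than Albert's example shows. Put three spins at rest at $x^1=-1,0,1$ on the $x^1$-axis, in the state $|000\rangle+|111\rangle$ at $t=0$. Apply constant fields giving $|1\rangle$ the energies $\mu,-2\mu,\mu$ relative to $|0\rangle$. On a surface that meets the worldlines at times $t_-,t_0,t_+$, the state is
\[
|000\rangle+e^{-i\mu(t_--2t_0+t_+)}|111\rangle .
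\]
The exponent vanishes on every hyperplane, but not on every curved spacelike surface. Here the histories in \emph{all} inertial frames together fail to tell us whether the fields are on.

The generic situation is quite different. It does not follow directly from Theorem~\ref{main}, since we are now given only instantaneous states, and no dynamics with which to relate the algebras at different times. So fix an inertial foliation and work in the Schr\"odinger picture, with a von Neumann algebra $\K(B)$ on $\Hs$ for each ball $B$ in space. Assume:
\begin{description}
\item[K1.] The $\K(B)$ increase with $B$, are properly infinite, commute for balls a positive distance apart, and jointly act irreducibly.
\item[K2.] There is a unit vector $\Omega$ with the following property. For any $R$ and $\kappa>0$, whenever $b$ and $c$ belong to the algebras of sufficiently distant balls of radius $R$,
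\[|\ip{\Omega}{bc\,\Omega}-\ip{\Omega}{b\Omega}\ip{\Omega}{c\Omega}|\le\kappa\|b\|\|c\| .\]
\end{description}
In a relativistic theory $\K(B)$ is the algebra of the double cone on $B$, and K2 holds for the vacuum if there is a mass gap (Fredenhagen 1985).

Write $B^r$ for $B$ with its radius increased by $r$. A unitary $W$ has \emph{range $r$} if conjugation by $W$ and by $W^*$ each map every $\K(B)$ into $\K(B^r)$. A \emph{causal dynamics} is any family of unitaries $U(t)$, each of finite range, with $U(0)=1$. This allows arbitrary interactions and external fields, so long as influences travel at finite speed. The \emph{history} of an initial vector $\psi$ is the family of rays of the $U(t)\psi$. The spacetime state is given by the expectation values in $\psi$ of products of the operators $U(t)^*aU(t)$.

\begin{theorem}\label{narrthm}
Assume K1 and K2. For a generic unit vector $\psi$, any two causal dynamics that give $\psi$ the same history are equal up to a time-dependent phase, and so give the same spacetime state.
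\end{theorem}

The generic set is the same for all dynamics. The idea of the proof is to add to the state a branch of small amplitude that is recorded in three distant places. A finite-range symmetry of the state must then nearly preserve that branch, and the branch can contain whatever we please.\footnote{That redundant records single out branches is an idea I take from Riedel (2017). Gour, Kraus and Wallach (2017) show that generic states of five or more qubits have no symmetries acting separately on each qubit, which is a finite-dimensional analogue of the case of range zero.}

\begin{proof}
If $U$ and $U'$ give the same history, then $W=U(t)^*U'(t)$ has finite range and, after adjusting its phase, $W\psi=\psi$. We show that for generic $\psi$ any such $W$ is a scalar.

Call $u\Omega$ a \emph{local vector} if $u$ is a unitary in some $\K(B)$. By irreducibility and Kaplansky's density theorem, local vectors are dense in the unit sphere. Fix a range $r$, a ball $B_0$, a local vector $\xi=u_1\Omega$ and $\epsilon>0$. Call $\psi$ \emph{good} if every $W$ of range $r$ with $W\psi=\psi$ satisfies
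\begin{equation}\label{good}
|\ip{\xi}{(W^*aW-a)\xi}|\le\epsilon\|a\|\qquad\text{for all }a\in\K(B_0).
\end{equation}
It suffices to show that the good vectors contain a dense open set. For we may then intersect over integer $r$, balls $B_0$ of integer radius about the origin, a countable dense set of local vectors $\xi$, and $\epsilon=1/m$. For $\psi$ in the intersection, $W$ commutes with every $\K(B)$ and is a scalar.

Let $u_0\Omega$ be any local vector and let $0<p<1/3$. Choose $\kappa,\delta>0$ so small that, with $\eta=\kappa+4\delta/\sqrt p$,
\begin{equation}\label{small}
2\eta+2\delta<p,\qquad \delta+2\sqrt{2\eta}\le\tfrac12\epsilon\sqrt p .
\end{equation}
Choose unit balls $B_1,B_2,B_3$ whose $r$-enlargements lie at positive distance from one another, from $B_0^r$, and from the balls in which $u_0$ and $u_1$ are located. Place them so that K2 holds with this $\kappa$ for $B_1^r$ and $B_2^r$. In each $\K(B_k)$ take isometries $v_{k0},v_{k1}$ with orthogonal ranges, as in (\ref{iso}). For $j=0,1$ put
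\[
F_j=v_{1j}v_{2j}v_{3j},\qquad\chi_j=F_ju_j\Omega,\qquad
\zeta=\sqrt{1-p}\,\chi_0+\sqrt p\,\chi_1 .
\]
Then $\zeta$ is a unit vector. By taking $p$ small and the $v_{k0}$ strongly close to $1$, we can make it as close to $u_0\Omega$ as we like. It remains to show that every $\psi$ within $\delta/2$ of $\zeta$ is good.

Let $W$ have range $r$ and fix such a $\psi$, so that $\|W^*\zeta-\zeta\|\le\delta$. The projection $P_k=v_{k1}v_{k1}^*$ satisfies $P_k\zeta=\sqrt p\,\chi_1$. Hence the projection $Q_k=WP_kW^*\in\K(B_k^r)$ satisfies
\begin{equation}\label{Q}
\|Q_k\zeta-\sqrt p\,W\chi_1\|\le\delta .
\end{equation}
Any polynomial $x$ in $Q_1$ and $Q_2$ commutes with $\K(B_3)$. Since $v_{30}^*v_{31}=0$, the cross terms vanish and
\begin{equation}\label{mix}
\|x\zeta\|^2=(1-p)\|x\chi_0\|^2+p\|x\chi_1\|^2 .
\end{equation}
Taking $x=Q_1-Q_2$ and using (\ref{Q}) gives $\|(Q_1-Q_2)\chi_j\|\le2\delta/\sqrt p$ for both $j$.

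Write $q_j=\ip{\chi_j}{Q_1\chi_j}$. By the last bound, $\ip{\chi_j}{Q_2\chi_j}$ and $\ip{\chi_j}{Q_1Q_2\chi_j}$ both lie within $2\delta/\sqrt p$ of $q_j$. On the other hand, K2 applied to $b=v_{1j}^*Q_1v_{1j}$ and $c=v_{2j}^*Q_2v_{2j}$ gives
\[
|\ip{\chi_j}{Q_1Q_2\chi_j}-q_j\ip{\chi_j}{Q_2\chi_j}|\le\kappa .
\]
Therefore $q_j(1-q_j)\le\eta$, and each $q_j$ is within $2\eta$ of $0$ or of $1$.

By (\ref{Q}) and (\ref{mix}), $(1-p)q_0+pq_1=\|Q_1\zeta\|^2$ lies within $2\delta$ of $p$. Rounding $q_0$ and $q_1$ to the nearest integers thus produces one of $0,\,p,\,1-p,\,1$, lying within $2\eta+2\delta<p$ of $p$. Since $p<1/3$, it must be $p$. So $q_0\le2\eta$ and $1-q_1\le2\eta$, and
\[
\|Q_1\zeta-\sqrt p\,\chi_1\|\le\sqrt{q_0}+\sqrt{1-q_1}\le2\sqrt{2\eta}.
\]
With (\ref{Q}) and (\ref{small}) this yields $\|W\chi_1-\chi_1\|\le\epsilon/2$. So (\ref{good}) holds with $\chi_1$ in place of $\xi$. But $\chi_1=F_1\xi$, and the isometry $F_1$ commutes with $W^*aW-a\in\K(B_0^r)$. Hence (\ref{good}) holds for $\xi$.
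\end{proof}

The vacuum is not among these generic states: it has the same history under $e^{-iHt}$ as under $e^{-iHt/2}$. But that change of dynamics extends over all of space. Wallace and Timpson's scenario, with its pair of spin flips, changes the dynamics only in a bounded part of space, so that for each $t$ the operator $W=U(t)^*U'(t)$ commutes with the algebra of some distant ball $B$. If $W\psi=\psi$, then $W$ fixes all of $\K(B)\psi$. If $\psi$ has the Reeh--Schlieder property, it follows that $W=1$. No scenario of that kind is possible for \emph{any} vector state covered by Theorem~\ref{energy}(i).

The argument from narratability to spacetime state realism therefore needs restating. States on a foliation cannot represent every possibility that the theory allows, and that remains a reason to prefer states of regions. But in a generic world of the kind considered here they leave nothing undetermined.

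\section{Non-unitary dynamics}\label{collapse}

Wallace and Timpson suspect that, if collapse is relative to a foliation, hardly any region will be given the same state by all the hypersurfaces through it. The property that secures separability in the unitary case bears out their suspicion in a simple class of models. The calculation is essentially Redhead's (1995) for vacuum correlations.

Assume A1, A3 and A4, with $\A(M)$ irreducible. Let the state on a hypersurface $\Sigma$ be $\Psi_\Sigma\propto K_m\cdots K_1\Psi$, where the $K_l$ represent the finitely many collapses to its past and are drawn from a countable family of invertible local operators. Each such product induces a homeomorphism of the unit sphere. By the proof of Theorem~\ref{generic}, then, for generic $\Psi$ every possible $\Psi_\Sigma$ has the Reeh--Schlieder property.

Now let $O$ lie in the domain of dependence of the common part of $\Sigma$ and $\Sigma'$, and let $\Sigma'$ have one further collapse $K$ to its past, spacelike to $O$. Put $c=\|K\Psi_\Sigma\|^2$. If the two surfaces give $O$ the same state, then $(K^*K-c)\Psi_\Sigma$ is orthogonal to the dense set $\A(O)\Psi_\Sigma$, and so vanishes. Since $K^*K-c$ commutes with $\A(O)$, it annihilates that dense set too. Thus $K^*K=c$, and $K$ was merely a multiple of a unitary. In these models every genuine collapse spacelike to $O$, however remote, makes two such surfaces disagree about $O$.

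\section{Finding the appearances}\label{app}

If the world is separable, why do singlet and triplet pairs look exactly alike locally? Because they are very nearly alike. Take the vectors (\ref{pair}) with isometries and $\lambda=1$, normalise them, and use Theorem~\ref{generic} to approximate each by a separable state. The resulting states of $S_+$, and of $S_-$, are as close as we please. Yet the observable $y+y^*$ of Proposition~\ref{dense}, which has norm $1$, has expectation nearly $+1$ in one case and nearly $-1$ in the other. No fixed experimental precision suffices to read off distant correlations from local data in all states. A description by two spins discards the small local differences, and non-separability appears as a result of the idealisation.

It does not follow that the determination is infinitely fragile.\footnote{For robustness in the finite-dimensional problem, see Yu et al.\ (2026).}

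\begin{proposition}
Let $\omega$, $O$ and $\{U_i\}$ be as in Theorem~\ref{main}. Let $x$ belong to the $C^*$-algebra generated by the $\A(U_i)$, and let $\epsilon>0$. There are finitely many operators, each in some $\A(U_i)$, and a $\delta>0$, such that any state within $\delta$ of $\omega$ on those operators is within $\epsilon$ of $\omega$ on $x$.
\end{proposition}

\begin{proof}
Otherwise there is a net of states that converges to $\omega$ on every element of every $\A(U_i)$, while differing from it by at least $\epsilon$ on $x$. By weak-$*$ compactness the net has a cluster point. This state contradicts (\ref{products}), whose proof did not require $\sigma$ to be normal.
\end{proof}

The Everettian account of macroscopic appearances needs only one amendment. As Wallace and Timpson describe it, the state of a large region contains many quasi-classical situations, and the joint state of two regions records which situations in the one go with which in the other. They regard this record as further, nonlocal information. In a separable world it is fixed by the states of small regions, within the two and along any tube that joins them. Predictions, including violations of Bell inequalities, are of course unchanged.

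\section{Conclusion}

Wallace and Timpson rank three kinds of theory. In classical physics the states of regions supervene on those of their parts. In unitary quantum physics regions have states, but supervenience fails. With foliation-relative collapse, regions may have no unique states at all. They place spacetime state realism in the middle.

For fields, and for connected regions, it generically belongs at the top. It belongs there for every state on the right side of a sharp threshold of energy decay. And in massive theories a generic state is narratable as well.

The limits of these results should be kept in view. Two disjoint regions still need the regions between them to fix their joint state. The exceptional states are dense, and `generic' is a topological notion, which carries no assignment of probabilities. Supervenience does not imply that local states can be freely recombined. Finally, the argument needs local systems of infinite dimension. A lattice cutoff on a bosonic field leaves the generic result intact, but a theory of quantum gravity that gave bounded regions finite-dimensional state spaces would not. Whether the world is separable thus depends on its short-distance physics and on its state. The existence of entanglement does not settle the matter.

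\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Albert, D. Z. (2015). \emph{After Physics}. Harvard University Press.
\item B\'edard, C. A. (2021). The cost of quantum locality. \emph{Proc. R. Soc. A} 477, 20200602.
\item Borchers, H.-J. (1965). On the vacuum state in quantum field theory II. \emph{Commun. Math. Phys.} 1, 57.
\item Clifton, R. and H. Halvorson (2001). Entanglement and open systems in algebraic quantum field theory. \emph{Stud. Hist. Phil. Mod. Phys.} 32, 1.
\item Deutsch, D. and P. Hayden (2000). Information flow in entangled quantum systems. \emph{Proc. R. Soc. A} 456, 1759.
\item Dixmier, J. and O. Mar\'echal (1971). Vecteurs totalisateurs d'une alg\`ebre de von Neumann. \emph{Commun. Math. Phys.} 22, 44.
\item Fredenhagen, K. (1985). A remark on the cluster theorem. \emph{Commun. Math. Phys.} 97, 461.
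\item Gour, G., B. Kraus and N. R. Wallach (2017). Almost all multipartite qubit quantum states have trivial stabilizer. \emph{J. Math. Phys.} 58, 092204.
\item Haag, R. (1996). \emph{Local Quantum Physics}, 2nd edition. Springer.
\item Haag, R. and I. Ojima (1996). On the problem of defining a specific theory within the frame of local quantum physics. \emph{Ann. Inst. H. Poincar\'e A} 64, 385.
\item Healey, R. (1991). Holism and nonseparability. \emph{J. Phil.} 88, 393.
\item Jones, N. S. and N. Linden (2005). Parts of quantum states. \emph{Phys. Rev. A} 71, 012324.
\item Judes, S. (2010). Narratability and cluster decomposition. arXiv:1002.1726.
\item Koosis, P. (1988). \emph{The Logarithmic Integral I}. Cambridge University Press.
\item Kuypers, S. (2026). Restoring locality: the Heisenberg picture as a separable description of quantum theory. arXiv:2601.06522.
\item Lewis, D. (1986). \emph{Philosophical Papers, Volume II}. Oxford University Press.
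\item Linden, N. and W. K. Wootters (2002). The parts determine the whole in a generic pure quantum state. \emph{Phys. Rev. Lett.} 89, 277906.
\item Muci\~no, R., E. Okon, D. Sudarsky and M. Wiedemann (2026). Demystifying relativistic quantum collapse. arXiv:2608.26474.
\item Myrvold, W. C. (2011). Nonseparability, classical and quantum. \emph{Brit. J. Phil. Sci.} 62, 417.
\item Raymond-Robichaud, P. (2021). A local-realistic model for quantum theory. \emph{Proc. R. Soc. A} 477, 20200897.
\item Redhead, M. (1995). More ado about nothing. \emph{Found. Phys.} 25, 123.
\item Reeh, H. and S. Schlieder (1961). Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern. \emph{Nuovo Cimento} 22, 1051.
\item Riedel, C. J. (2017). Classical branch structure from spatial redundancy in a many-body wave function. \emph{Phys. Rev. Lett.} 118, 120402.
\item Sanders, K. (2008). \emph{Aspects of Locally Covariant Quantum Field Theory}. PhD thesis, University of York. arXiv:0809.4828.
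\item Strohmaier, A. (2000). The Reeh--Schlieder property for quantum fields on stationary spacetimes. \emph{Commun. Math. Phys.} 215, 105.
\item Strohmaier, A., R. Verch and M. Wollenberg (2002). Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh--Schlieder theorems. \emph{J. Math. Phys.} 43, 5514.
\item Swanson, N. (2020). How to be a relativistic spacetime state realist. \emph{Brit. J. Phil. Sci.} 71, 933.
\item Wallace, D. and C. G. Timpson (2007). Non-locality and gauge freedom in Deutsch and Hayden's formulation of quantum mechanics. \emph{Found. Phys.} 37.
\item Wallace, D. and C. G. Timpson (2010). Quantum mechanics on spacetime I: spacetime state realism. \emph{Brit. J. Phil. Sci.} 61, 697. arXiv:0907.5294.
\item Yu, W., F. Shi, G. Chiribella and Q. Zhao (2026). Quantum state determinability from local marginals is universally robust. arXiv:2604.05508.
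\end{list}

\end{document}
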